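# Superball packings beyond the spherical-code bound, and the order of the packing exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2^{\gamma_p n}$ be the exponential rate of the optimal translative packing density of $\ell_p$-balls in $\mathbb R^n$. The best known upper bounds for $p>2$ come from a reduction to Euclidean spherical codes. We beat this reduction for every $p>2$, whatever spherical-code bound is used in it. For large $p$ we improve the leading constant of the exponent, from $\gamma_p\le-(1+o(1))/p$ to $\gamma_p\le-1.445/p$. We also construct lattice packings showing $\gamma_p\ge-4.33/p$. Hence $\gamma_p=-\Theta(1/p)$.

## 1. Introduction

Let $\Delta_p(n)$ be the maximal density of a packing of $\mathbb R^n$ by translates of an $\ell_p$-ball. Put
$$\gamma_p=\limsup_{n\to\infty}\frac1n\log_2\Delta_p(n),\qquad c_p=-p\gamma_p .$$
Upper bounds on density are thus lower bounds on $c_p$.

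### Known results

Van der Corput and Schaake [CS] proved $c_p\ge1$ for $p\ge2$ in 1936. Sah, Sawhney, Stoner and Zhao [SSSZ] improved this as follows. Let $\mathcal A(n,t)$ be the largest number of points on the Euclidean unit sphere of $\mathbb R^n$ with pairwise squared distances at least $4t$, and let $R(t)=\limsup\frac1n\log_2\mathcal A(n,t)$. Their argument shows that
$$c_p\ \ge\ \sigma_p:=\sup_{0<t\le1/2}\Big(\log_2\frac1t-pR(t)\Big).\tag{1}$$
Their main theorem results from inserting the Kabatiansky–Levenshtein bound [KL] for $R$, and it gives $c_p>1$.

In 2026 the bound of [KL] was improved by OpenAI [O], and Salmon [S] determined the exact rate of Delsarte's linear program for spherical codes. Inserting Salmon's rate in (1) gives the best previous bound known to me.

The reduction (1) has a ceiling. The classical Chabauty–Shannon–Wyner covering bound states that
$$R(t)\ge-\tfrac12\log_2\big(4t(1-t)\big).\tag{2}$$
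With $s=1-2t$, this gives, for $p>2$,
$$(\sigma_p-1)\ln2\le\sup_{0\le s<1}\Big(\ln(1+s)+\big(\tfrac p2-1\big)\ln(1-s^2)\Big)\le\frac1{2(p-2)} .$$
So (1) cannot improve the 1936 constant as $p\to\infty$.

In the other direction, Elkies, Odlyzko and Rush [EOR], building on Rush and Sloane [RS], proved $c_p\le(1+o(1))\log_2\ln p$ as $p\to\infty$.

### New results

Write $\Gamma_p=\Gamma(1+1/p)$, and let $\gamma_{\rm E}$ be Euler's constant.

**Theorem 1.** For every $p>2$ we have $c_p>\sigma_p$.

Since $\sigma_p$ is defined by the true rate $R$, this is an exponential improvement on every bound obtainable from (1). The gain in its proof is effective but very small. The next two theorems give substantial gains for larger $p$.

**Theorem 2.** For $p\ge2$ let
$$\xi=\int_0^1\exp\big(-(\Gamma_{p+1}s)^{p+1}\big)\,ds,\qquad g_p=\frac{\xi^3}{6}-\frac{1-\xi}2 .$$
Then
$$c_p\ \ge\ 1-\log_2\Big(1-\big(1-\tfrac2p\big)g_p\Big)-\frac{0.34}{p^2\ln 2}.$$

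**Theorem 3.** As $p\to\infty$,
$$c_p\ln2\ \ge\ \ln\frac{28}9+\frac{\pi^2}3+\gamma_{\rm E}-4-O\Big(\frac{\ln p}p\Big)=1.00206\ldots-o(1).$$

**Theorem 4.** For every $p\ge2$ and all sufficiently large $n$, there is a lattice packing of $\ell_p$-balls in $\mathbb R^n$ of density at least $e^{-3n/p}$. In particular $c_p<4.33$.

Thus $\gamma_p=-\Theta(1/p)$. More precisely, for every large $p$ and all $n\ge n_0(p)$,
$$e^{-3n/p}\le\Delta_p(n)\le e^{-n/p}.$$

The table shows rounded lower bounds on $c_p$. It is for illustration and is not used in the proofs.

| $p$ | 5 | 6 | 8 | 10 | 20 | $p\to\infty$ |
|---|---|---|---|---|---|---|
| previous | 1.037 | 1.029 | 1.020 | 1.015 | 1.006 | 1 |
| Theorems 2 and 3 | 1.062 | 1.088 | 1.123 | 1.146 | 1.199 | 1.446 |

For small $p$, such as $p=3$ or $4$, only Theorem 1 improves the record. Theorem 4 improves on [EOR] only when $p$ is large.

We use throughout the following consequence of Stirling's formula. For fixed $C>0$, an $\ell_p$-ball of diameter $(Cn)^{1/p}$ in $\mathbb R^n$ has volume
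$$\exp\Big(n\big[\ln\Gamma_p+\tfrac1p\ln(peC)\big]+o(n)\Big).\tag{3}$$
As in [SSSZ], let $z^*=\operatorname{sgn}(z)|z|^{p/2}$, applied coordinatewise to vectors.

## 2. Proof of Theorem 1

The proof of (1) applies $z\mapsto z^*$ to the centres lying in a random ball. The distance estimate it uses is nearly tight only when the differing coordinates of two points are nearly opposite. We show that a typical point has no such partner.

Let $t_0=2^{-2p/(p-2)}$. By (2), the expression in (1) is at most $0$ for $t\le t_0$. Also $\sigma_p\ge1$, since $R(1/2)=0$. It therefore suffices to find $\eta=\eta(p)>0$ such that
$$c_p\ge\log_2\frac{1+\eta}t-pR(t)\qquad\text{for all }t\in[t_0,1/2].\tag{4}$$

**Constants.** Let $\rho(s)=\frac14\big((s+1)^*-(s-1)^*\big)^2$. This function is even, has $\rho(0)=1$, and is strictly increasing on $[0,\infty)$ because $p>2$. For real $z$ and $w\ne0$,
$$\big((z+w)^*-z^*\big)^2=2^{2-p}|w|^p\rho(1+2z/w).\tag{5}$$

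Let $Z_1,\dots,Z_n$ be independent, each with density $e^{-|z|^p/p}/(2p^{1/p}\Gamma_p)\le1$. Then $\mathbb E|Z_i|^p=1$. Put $b=2^{-p-3}t_0$. Choose $M$, then $\epsilon\in(0,\frac12]$, then $\eta\in(0,1]$, so that
$$\mathbb E\big[|Z_1|^p;\,|Z_1|>M\big]<b,\qquad \frac{12}{t_0}(4\epsilon M)^{b/M^p}<1,\qquad 2\eta\le\rho(\epsilon)-1 .$$

Fix $t\in[t_0,1/2]$ and put $t'=t/(1+\eta)\ge t_0/2$. Consider a packing of density $\delta$ by balls of radius $(t'n)^{1/p}$. Let $B=\{z:\|z\|_p^p\le n\}$.

Fix a centre $x$. Let $W_x$ be the set of differences $w=x'-x$, where $x'\neq x$ is a centre and $\|w\|_p\le2n^{1/p}$. Comparing volumes gives $|W_x|\le(3t'^{-1/p})^n\le(6/t_0)^n$. Call $z\in\mathbb R^n$ *bad for $x$* if
$$\|(z+w)^*-z^*\|_2^2<4tn\quad\text{for some }w\in W_x .$$

**Bad vectors are rare.** Suppose that $w$ witnesses that $z$ is bad, and put $s_i=1+2z_i/w_i$ when $w_i\ne0$. Since $\|w\|_p^p\ge2^pt'n$, identity (5) gives
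$$\sum_{w_i\neq0}|w_i|^p\big(\rho(s_i)-1\big)<\eta\|w\|_p^p .$$
Hence $I=\{i:w_i\ne0,\ |s_i|\le\epsilon\}$ carries at least half of $\|w\|_p^p$. For $i\in I$ we have $|z_i|\ge|w_i|/4$, so
$$\sum_{i\in I}|z_i|^p\ge4^{-p}2^{p-1}t'n\ge2bn .$$

Suppose also that
$$\sum_{|z_i|>M}|z_i|^p\le bn.\tag{6}$$
Then at least $bn/M^p$ indices $i\in I$ have $|z_i|\le M$. Each of them satisfies $|z_i+w_i/2|\le\epsilon|w_i|/2\le2\epsilon M$.

The vector $Z$ satisfies (6) with probability $1-o(1)$. A union bound over $w$ and over sets of indices now gives, uniformly in $x$ and in the packing,
$$\mathbb P(Z\text{ is bad for }x)\le o(1)+(6/t_0)^n\,2^n(4\epsilon M)^{bn/M^p}=o(1).$$

**Conclusion.** By the central limit theorem, $Z$ lies in the shell $n-n^{2/3}\le\|z\|_p^p\le n$ with probability $\frac12+o(1)$. On this shell its density is at most $e^{n^{2/3}}/\operatorname{vol}B$. So for large $n$ the set $G_x$ of points of $B$ that are not bad for $x$ has volume at least $\frac14e^{-n^{2/3}}\operatorname{vol}B$.

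Averaging over $y$ in a large cube, we find a $y$ such that $x-y\in G_x$ for at least $\delta\,t'^{-n/p}e^{-o(n)}$ centres $x$. The corresponding vectors $(x-y)^*/\sqrt n$ lie in the Euclidean unit ball and have pairwise squared distances at least $4t$. Lift them to the upper unit hemisphere of $\mathbb R^{n+1}$, which does not decrease distances. We obtain
$$\delta\le t'^{\,n/p}e^{o(n)}\mathcal A(n+1,t),$$
which proves (4). ∎

## 3. Reduction to a one-dimensional problem

Let $f$ be a positive continuous probability density on $\mathbb R$ with $\int|z|^pf<\infty$ and $\int f|\ln f|<\infty$. Put $h(f)=-\int f\ln f$.

Let $\nu$ be a finitely supported probability measure on $\mathbb R$. Take independent $X\sim\nu$ and $Z\sim f$, and put $Y=X+Z$. Given $Y$, let $X'$ be a conditionally independent copy of $X$, and put $Z'=Y-X'$. Define
$$C_p(f)=\sup_\nu\mathbb E|X-X'|^p=\sup_\nu\mathbb E|Z-Z'|^p\in(0,\infty).$$

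**Proposition 5.** We have $\gamma_p\ln2\le\ln\Gamma_p+\frac1p\ln\big(peC_p(f)\big)-h(f)$.

This is a form of the Blichfeldt–Elias argument. Posterior sampling is combined with a strong converse in the same way by Alrabiah and Guruswami [AG] for binary codes. Conditioning on all outputs but one is the "extrinsic information" device of coding theory [RU]. Its role here is to keep the noise independent of $\nu$, which is the source of our gain.

*Proof.* Fix $\epsilon\in(0,1)$ and put $C=C_p(f)$. Consider a packing by balls of diameter $((1+\epsilon)Cn)^{1/p}$, and let $\mathcal X$ be the set of its centres in a large cube. Let $\mathbf X$ be uniform on $\mathcal X$, let $\mathbf Z\sim f^{\otimes n}$ be independent of it, and put $\mathbf Y=\mathbf X+\mathbf Z$. Given $\mathbf Y$, let $\mathbf X'$ be a conditionally independent copy of $\mathbf X$.

Condition on $(Y_j)_{j\ne i}$, and let $\nu$ be the conditional law of $X_i$. The variable $Z_i$ still has density $f$ and is independent of $X_i$. So $(X_i,Y_i,X_i')$ has exactly the one-dimensional law described above, and $\mathbb E|X_i-X_i'|^p\le C$. Summing over $i$ gives
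$$(1+\epsilon)Cn\,\mathbb P(\mathbf X\ne\mathbf X')\le Cn .$$
Hence $\mathbb P(\mathbf X=\mathbf X')\ge\epsilon/2$.

By the law of large numbers, for large $n$ there is a bounded set $T$ with $\mathbb P(\mathbf Z\notin T)\le\epsilon/4$ on which $f^{\otimes n}\le e^{-n(h(f)-\epsilon)}$. Therefore
$$\frac\epsilon4\le\sum_{x\in\mathcal X}\int_{x+T}\frac{f^{\otimes n}(y-x)}{|\mathcal X|}\,\mathbb P(\mathbf X'=x\mid\mathbf Y=y)\,dy\le e^{-n(h(f)-\epsilon)}\frac{\operatorname{vol}(\mathcal X+T)}{|\mathcal X|}.$$
Letting the cube grow, the number of centres per unit volume is at most $(4/\epsilon)e^{-n(h(f)-\epsilon)}$. Multiply by the volume (3) of one ball. Then let $n\to\infty$ and $\epsilon\to0$. ∎

In the next two sections, $q=\nu*f$ denotes the density of $Y$.

## 4. Proof of Theorem 2

We begin with two inequalities for an arbitrary finitely supported law of a real variable $Z$. Write $\langle\cdot\rangle$ for expectation under this law, and put
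$$S=\langle|Z|^p\rangle,\qquad A_\pm=\big\langle\max(\pm Z,0)^{p/2}\big\rangle .$$

**Lemma 6.** If $Z'$ is an independent copy of $Z$, then
$$\langle|Z-Z'|^p\rangle\le2^{p-1}\Big[\tfrac2pS+\big(1-\tfrac2p\big)4A_+A_-\Big].$$

*Proof.* Since $\langle(Z^*-Z'^*)^2\rangle\le2S$, it suffices to prove
$$|z-z'|^p\le2^{p-2}\Big[\tfrac2p(z^*-z'^*)^2+\big(1-\tfrac2p\big)4|zz'|^{p/2}\mathbf 1_{zz'<0}\Big].$$
If $zz'\ge0$, use $|z-z'|^p\le(z^*-z'^*)^2$ and $2^{p-1}\ge p$.

Otherwise we may scale to $z=e^x$ and $z'=-e^{-x}$, with $x\ge0$ by symmetry. The claim becomes $\cosh^px\le1+(\cosh px-1)/p$. Equality holds at $x=0$. Differentiating and dividing by $\cosh^p x$ reduces the claim to $2p\tau\le(1+\tau)^p-(1-\tau)^p$, where $\tau=\tanh x$. This follows by integrating $(1+\tau)^{p-1}+(1-\tau)^{p-1}\ge2$. ∎

**Lemma 7.** Let $s\ge0$, $u=\langle\mathbf 1_{Z>s}\rangle$, $v=1-u$ and $d=v-u$. Let $S_1,S_2,S_3$ be the contributions to $S$ of the events $Z>s$, $\ 0<Z\le s$ and $Z\le0$. Then
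$$4A_+A_-\le S+S_2-\tfrac16\Big[(3d^2+2d^3)S_1+(3d^2-2d^3)(S_3-S_2)\Big].$$

*Proof.* The right side equals $\alpha S_1+\beta'S_2+\beta S_3$, with positive coefficients
$$\alpha=1-\frac{d^2}2-\frac{d^3}3,\qquad\beta=1-\frac{d^2}2+\frac{d^3}3,\qquad\beta'=3-\beta .$$
We may assume $v>0$, since otherwise $A_-=0$. Using $4uv=1-d^2$ and $\alpha\beta=(1-d^2/2)^2-d^6/9$, we get
$$D:=1-\frac{4uv}{\alpha\beta}=\frac{d^4}4\cdot\frac{1-4d^2/9}{\alpha\beta}\ge\frac{d^4}{4(1-d^2/2)} .$$
In particular $\sqrt D\ge d^2/2+d^4/8$. The number $\lambda=2v/\big(\beta(1+\sqrt D)\big)$ satisfies
$$\frac{\lambda u}\alpha+\frac v{\lambda\beta}=\frac{1-\sqrt D}2+\frac{1+\sqrt D}2=1 .$$

We claim that $\lambda^2\beta\le\beta'$, that is, $1+d\le\sqrt{\beta\beta'}\,(1+\sqrt D)$. For $d\le0$ this follows from $\beta\ge1+d$ and $\beta'\ge1$. For $d\ge0$ we have $\beta\in[\frac56,1]$, so $\beta\beta'\ge\frac{65}{36}>1.34^2$. Using $d^4\ge0.8d^2-0.16$,
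$$1.34\Big(1+\frac{d^2}2+\frac{d^4}8\Big)-1-d\ \ge\ 0.804d^2-d+0.3132>0,$$
since the last quadratic has negative discriminant. This proves the claim.

Let $m=\langle\mathbf 1_{0<Z\le s}\rangle$, $U=u/\alpha+m/\beta'$ and $V=(v-m)/\beta$. Then
$$2\sqrt{UV}\le\lambda U+\frac V\lambda=1+m\Big(\frac\lambda{\beta'}-\frac1{\lambda\beta}\Big)\le1 .$$
By Cauchy–Schwarz, $A_+^2\le U(\alpha S_1+\beta'S_2)$ and $A_-^2\le V\beta S_3$. Hence
$$4A_+A_-\le2\sqrt{(\alpha S_1+\beta'S_2)\,\beta S_3}\le\alpha S_1+\beta'S_2+\beta S_3.\qquad∎$$

Now put $k=p+1$, $a=\Gamma_k<1$ and $f(z)=e^{-|z|^k}/(2a)$. For $Z\sim f$ and $s\ge0$,
$$M:=\mathbb E|Z|^p=\frac1{ka},\qquad\mathbb E\big[|Z|^p;\,0<Z\le s\big]=\frac M2\big(1-e^{-s^k}\big),\qquad h(f)=\ln(2a)+\frac1k .$$
Also $\mathbb P(|Z|\le a)=\frac1a\int_0^ae^{-s^k}ds=\xi\ge1-\frac1{k+1}>\frac12$.

Fix $\nu$. We apply the lemmas to the conditional law of $Z$ given $Y=y$, so that $S$ and $A_\pm$ become functions of $y$. The key point is that the bracket in Lemma 7 then becomes a derivative in $y$.

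For $r$ not an atom of $\nu$, put
$$u_r(y)=\int_{x<r}f(y-x)\,\nu(dx),\qquad v_r=q-u_r,\qquad H_r=\frac{(v_r-u_r)^3}{(u_r+v_r)^2}.$$
Suppose $s=y-r\ge0$. In the notation of Lemma 7 we have $d=(v_r-u_r)/q$. Since $f'(z)=-k\operatorname{sgn}(z)|z|^pf(z)$,
$$u_r'=-kqS_1,\qquad v_r'=kq(S_3-S_2).$$
The partial derivatives of $H_r$ with respect to $u_r$ and $v_r$ are $-(3d^2+2d^3)$ and $3d^2-2d^3$. So Lemma 7 reads
$$4qA_+A_-\le qS+qS_2-\frac{H_r'}{6k}.\tag{7}$$
By reflection, (7) also holds when $s<0$, with $S_2$ the contribution of $s\le Z<0$.

Integrate (7) over the strip $\{(r,y):|y-r|\le a\}$. This gives
$$2a\,\mathbb E[4A_+A_-]\le2aM+aM(1-\xi)-\frac1{6k}\int\big(H_r(r+a)-H_r(r-a)\big)\,dr .$$
Here $\int H_r(r+a)\,dr=\mathbb E\,\zeta^3$, where $\zeta=2\,\mathbb P(Z\le a\mid Y)-1$ lies in $[-1,1]$ and has mean $\xi$. Because $\xi\ge\frac12$,
$$\zeta^3-\xi^3-3\xi^2(\zeta-\xi)=(\zeta-\xi)^2(\zeta+2\xi)\ge0 .$$
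Hence $\mathbb E\,\zeta^3\ge\xi^3$. In the same way, $\int H_r(r-a)\,dr\le-\xi^3$. Since $1/k=aM$, we obtain $\mathbb E[4A_+A_-]\le M(1-g_p)$. By Lemma 6,
$$C_p(f)\le2^{p-1}M\Big(1-\big(1-\tfrac2p\big)g_p\Big).$$

Proposition 5 now gives
$$-c_p\ln2\le-\ln2+\ln\Big(1-\big(1-\tfrac2p\big)g_p\Big)+e_p,\qquad e_p=p\ln\Gamma_p-k\ln\Gamma_k+\ln\frac pk+\frac1k .$$
The function $x^{-1}\ln\Gamma(1+x)=\int_0^1(\ln\Gamma)'(1+tx)\,dt$ has derivative at most $\frac12(\ln\Gamma)''(1)=\pi^2/12$ for $x>0$. Therefore
$$e_p\le\frac{\pi^2}{12pk}-\frac1{2k^2}\le\frac{(\pi^2/12)^2}{2p^2}<\frac{0.34}{p^2}.$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 3

We use noise with heavier tails, and again bound the cost by a derivative in $y$. Let
$$P(x)=\frac{18+9x+3x^2-2x^3}{14},\qquad F(u,v)=\frac{\sqrt v-\sqrt u}2\,P\Big(\frac{2\sqrt{uv}}{u+v}\Big).$$

**Lemma 8.** For $u,v>0$ we have $F_u<0<F_v$ and $-F_uF_v\ge\sqrt{uv}/(u+v)^2$.

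*Proof.* Put $\theta=\frac12\ln(v/u)$ and $x=1/\cosh\theta=2\sqrt{uv}/(u+v)$. Then $F=(uv)^{1/4}G(\theta)$ with $G=\sinh(\theta/2)P(x)$, and
$$-F_uF_v=\frac{G'^2-G^2/4}{4\sqrt{uv}} .$$
So we need $G'^2-G^2/4\ge x^2$.

We have $G'=\frac12\cosh(\theta/2)\big(P-2x(1-x)P'\big)$. Also $\cosh^2(\theta/2)=\frac{1+x}{2x}$ and $\sinh^2(\theta/2)=\frac{1-x}{2x}$. Hence
$$4G'^2-G^2-4x^2=P^2-2(1-x^2)PP'+2x(1-x)(1-x^2)P'^2-4x^2=\frac{x(1-x)}{196}\,Q(x),$$
where
$$Q(x)=108-55x-109x^2-184x^3+248x^4+120x^5-72x^6 .$$
In the basis $x^j(1-x)^{6-j}$, $0\le j\le6$, the coefficients of $Q$ are $108,\,593,\,1236,\,990,\,112,\,1,\,56$. So $Q>0$ on $[0,1]$, which proves the inequality.

In particular $F_u$ and $F_v$ never vanish. Their signs are read off at $u=v$. ∎

Put $\psi(z)=e^{p(z-1)/2}$ and $\phi=(1+\psi^2)^{-2}$.

**Lemma 9.** Let $\nu_1,\nu_2$ be finitely supported positive measures of masses $m_1,m_2$. Put
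$$u(y)=\int\phi(y-x)\,\nu_1(dx),\qquad A(y)=\int(\psi\phi)(y-x)\,\nu_1(dx),$$
$$v(y)=\int\phi(x-y)\,\nu_2(dx),\qquad B(y)=\int(\psi\phi)(x-y)\,\nu_2(dx).$$
Then, with the convention $0/0=0$,
$$\int\frac{2AB}{u+v}\,dy\le\frac9{28p}(m_1+m_2).$$

*Proof.* We may assume $m_1,m_2>0$. We have $(\psi\phi)^2=-\phi'\sqrt\phi/(2p)$. Two applications of Cauchy–Schwarz give
$$A^2\le\frac{-u'}{2p}\sqrt{m_1u},\qquad B^2\le\frac{v'}{2p}\sqrt{m_2v}.$$
By Lemma 8 and the AM–GM inequality,
$$\frac{2AB}{u+v}\le\frac{(m_1m_2)^{1/4}}p\cdot\frac{(uv)^{1/4}}{u+v}\sqrt{-u'v'}\le\frac{(m_1m_2)^{1/4}}{2p}\,\frac d{dy}F(u,v).$$
As $y$ runs over $\mathbb R$, the pair $(u,v)$ moves from $(m_1,0)$ to $(0,m_2)$. So $F$ increases by $\frac9{14}(\sqrt{m_1}+\sqrt{m_2})$. Finally, $(m_1m_2)^{1/4}(\sqrt{m_1}+\sqrt{m_2})\le m_1+m_2$. ∎

Let $p$ be large and take $f(z)=\phi(|z|)/N$, where $N$ is the normalising constant. The substitution $w=\psi^2$ gives
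$$\frac N2=\frac1p\int_{e^{-p}}^\infty\frac{dw}{w(1+w)^2}=1-\frac1p+O(e^{-p}),$$
$$-\int_0^\infty\phi\ln\phi=\frac1p\int_{e^{-p}}^\infty\frac{2\ln(1+w)}{w(1+w)^2}\,dw=\frac{\pi^2/3-2}p+O(e^{-p}).$$
Therefore
$$h(f)=\ln2+\frac{\pi^2/3-3}p+O(p^{-2}).\tag{8}$$

Fix $\nu$. Put $\tau=2\ln p/p$, $a=1-3\tau$ and $b=1+\tau$. Let $\mathcal E$ be the event that $|Z|,|Z'|\le b$ and $|Z-Z'|\ge2(1-\tau)$. Since $z^p\phi(z)\le\psi(z)^{-2}$ for $z\ge0$,
$$\mathbb E\Big[\big|\tfrac{Z-Z'}2\big|^p;\ \mathcal E^c\Big]\le(1-\tau)^p+2\,\mathbb E\big[|Z|^p;\,|Z|>b\big]=O(p^{-2}),$$
uniformly in $\nu$.

On $\mathcal E\cap\{Z>Z'\}$, both $Y-X$ and $X'-Y$ lie in $[a,b]$. The inequality $t^p\le e^{p(t-1)}$ gives
$$\big(\tfrac{Z-Z'}2\big)^p\le\psi(Y-X)\,\psi(X'-Y).$$

For $r\in\mathbb R$, let $u_r,v_r,A_r,B_r$ be the functions of Lemma 9 for the restrictions of $\nu$ to
$$I_r=(r-a-b,\ r)\qquad\text{and}\qquad I_r'=(r,\ r+a+b).$$
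Suppose $|y-r|<a$. Then $[y-b,y-a]\subset I_r$ and $[y+a,y+b]\subset I'_r$. Moreover $\phi(|z|)\ge\phi(a)\phi(z)$ for $z>-a$, so
$$Nq(y)\ge\phi(a)\big(u_r(y)+v_r(y)\big).$$

The joint law of $(X,X',Y)$ is $f(y-x)f(y-x')q(y)^{-1}\,\nu(dx)\,\nu(dx')\,dy$. Use the symmetry between $X$ and $X'$, average over $r\in(y-a,y+a)$, and apply Lemma 9:
$$\mathbb E\Big[\big|\tfrac{Z-Z'}2\big|^p;\ \mathcal E\Big]\le\frac1{2aN\phi(a)}\iint\frac{2A_rB_r}{u_r+v_r}\,dy\,dr\le\frac{2(a+b)}{2aN\phi(a)}\cdot\frac9{28p}.$$
The last step uses $\int\big(\nu(I_r)+\nu(I_r')\big)\,dr=2(a+b)$. Since $\phi(a)=(1+p^{-6})^{-2}$, we conclude that
$$C_p(f)\le2^p\,\frac9{28p}\Big(1+O\Big(\frac{\ln p}p\Big)\Big).$$

Insert this bound, (8) and $p\ln\Gamma_p=-\gamma_{\rm E}+O(1/p)$ in Proposition 5:
$$-c_p\ln2\le-\gamma_{\rm E}+1+\ln\frac9{28}+3-\frac{\pi^2}3+O\Big(\frac{\ln p}p\Big).\qquad∎$$

## 6. Proof of Theorem 4

As in [RS, EOR], we start from a sublattice of $\mathbb Z^n$ defined by congruences. The new step is a small skew-symmetric perturbation. It makes a vector long whenever its entries cancel within a short block of coordinates. Most of the congruences then need to involve only block sums, and this removes the factor $\log\log p$.

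**Lemma 10.** For $t\ge1$ there is a sublattice of $\mathbb Z^N$ of index at most $2\big(2e(1+N/t)\big)^t$ whose nonzero vectors all have $\ell_1$-norm greater than $t$.

*Proof.* The number $K$ of integer vectors of $\ell_1$-norm at most $t$ satisfies
$$t<K\le2^{\lfloor t\rfloor}\binom{N+\lfloor t\rfloor}{\lfloor t\rfloor}\le\big(2e(1+N/t)\big)^t .$$
Take a prime in $(K,2K]$ and a uniformly random linear form modulo that prime. By a union bound, some such form vanishes on none of the $K-1$ nonzero vectors. Take its kernel. ∎

**The perturbation.** Let $m=2^L$ be the largest power of two not exceeding $\max(1,p/100)$. Then $m>p/200$. Assume for now that $m\mid n$.

For $0\le\ell\le L$, split $\{1,\dots,n\}$ into $N_\ell=2^\ell n/m$ consecutive intervals of length $m2^{-\ell}$, called *$\ell$-blocks*. Let $J_\ell$ be the matrix whose $(i,j)$ entry is $\operatorname{sgn}(j-i)$ if $i$ and $j$ lie in the same $\ell$-block, and $0$ otherwise. Put
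$$\eta_{-1}=0,\qquad\eta_\ell=\frac{4+\ell}p\quad(0\le\ell<L),\qquad W=\sum_{\ell=0}^{L-1}(\eta_\ell-\eta_{\ell-1})J_\ell,\qquad B=\mathrm{Id}+W.$$
For $0\le\ell<L$ we have $p\ge200\cdot2^\ell$. Hence $\eta_\ell\le1$ and
$$(1+\eta_\ell)^p\ge\exp\Big(4+\ell-\frac{(4+\ell)^2}{2p}\Big)\ge e^{3.96+\ell}\ge50\cdot2^\ell=:w_\ell .$$

The matrix $W$ is skew-symmetric. Each row has $m2^{-\ell-1}$ entries of modulus $\eta_\ell$ for each $0\le\ell<L$, and no other nonzero entries. If $L=0$ then $W=0$. Otherwise $m\le p/100$ and
$$\ln\det B=\tfrac12\ln\det(\mathrm{Id}+W^{\mathsf T}W)\le\tfrac12\operatorname{tr}W^{\mathsf T}W\le\frac{nm}{4p^2}\sum_{\ell\ge0}\frac{(4+\ell)^2}{2^\ell}=\frac{54\,nm}{4p^2}.$$
In both cases
$$\ln\det B\le0.135\,n/p.\tag{9}$$

For $v\in\mathbb Z^n$, let $\Sigma_\ell(v)\in\mathbb Z^{N_\ell}$ list the sums of $v$ over the $\ell$-blocks. For $\ell<L$, let $T_\ell(v)\in\mathbb Z^{N_\ell}$ list the sums over their left halves.

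**Lemma 11.** Let $v\in\mathbb Z^n$.

(a) We have $\|Bv\|_p^p\ge\|\Sigma_0(v)\|_1$.

(b) If $\ell<L$ and $\Sigma_\ell(v)=0$, then $\|Bv\|_p^p\ge w_\ell\|T_\ell(v)\|_1$.

*Proof.* (a) Let $p'=p/(p-1)\le2$. Skew-symmetry, Hölder's inequality and integrality give
$$\|v\|_2^2=v\cdot Bv\le\|v\|_{p'}\|Bv\|_p\le\|v\|_2^{2/p'}\|Bv\|_p .$$
So $\|Bv\|_p^p\ge\|v\|_2^2\ge\|v\|_1\ge\|\Sigma_0(v)\|_1$.

(b) Put $s_i=v_1+\dots+v_i$ and $s_0=0$. If $i$ lies in the $j$-block $\{a+1,\dots,c\}$, then
$$(J_jv)_i=(s_a-s_{i-1})+(s_c-s_{i-1})-v_i.\tag{10}$$
By hypothesis, $s_a=s_c=0$ when $j\le\ell$.

Take an $\ell$-block $I$ whose left half has sum $t\ne0$. It suffices to find $i\in I$ with $|(Bv)_i|^p\ge w_\ell|t|$. Replacing $v$ by $-v$ if necessary, assume $t<0$.

Let $-h\le t$ be the minimum of $s$ on $I$, and let $i-1$ be the *last* index of $I$ at which it is attained. Then $i\in I$ and $v_i\ge1$. For $j\le\ell$, (10) gives $(J_jv)_i=2h-v_i$. For $j>\ell$ we have $s_a\ge-h$ and $s_c\ge-h+1$, so $(J_jv)_i\ge1-v_i$. Therefore
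$$(Bv)_i\ge v_i+\eta_{L-1}(1-v_i)+(2h-1)\eta_\ell\ge1+(2h-1)\eta_\ell\ge(1+\eta_\ell)\big(1+(h-1)\eta_\ell\big).$$
Since $p\eta_\ell\ge1$, Bernoulli's inequality gives $(Bv)_i^p\ge w_\ell h\ge w_\ell|t|$. ∎

**The lattice.** Let $n$ be large and put $d=n/(8p)$. By Lemma 10, choose sublattices

- $\Lambda_*\subset\mathbb Z^{N_0}$, with minimum $\ell_1$-norm greater than $d$;
- $\Lambda_\ell\subset\mathbb Z^{N_\ell}$ for $0\le\ell<L$, with minimum $\ell_1$-norm greater than $d/w_\ell$.

Set
$$\Lambda=\{v\in\mathbb Z^n:\ \Sigma_0(v)\in\Lambda_*,\ \ T_\ell(v)\in\Lambda_\ell\text{ for }0\le\ell<L\}.$$

Let $v\in\Lambda$ be nonzero. If $\Sigma_0(v)\ne0$, then $\|Bv\|_p^p>d$ by Lemma 11(a). Otherwise take the largest $\ell$ with $\Sigma_\ell(v)=0$. Then $\ell<L$, because $\Sigma_L(v)=v$. Also $T_\ell(v)\ne0$, because $\Sigma_{\ell+1}(v)\neq0$. So $\|Bv\|_p^p>d$ by Lemma 11(b). Hence $B\Lambda$ is a packing lattice for balls of diameter $d^{1/p}$.

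**The density.** We have $N_0/d<1600$ and $N_\ell w_\ell/d<80000\cdot4^\ell$. So Lemma 10 gives
$$\ln[\mathbb Z^n:\Lambda]\le d\Big(\ln(2e\cdot1601)+\sum_{\ell\ge0}\frac{\ln(2e\cdot80001\cdot4^\ell)}{50\cdot2^\ell}\Big)+O_p(1)\le1.206\,\frac np+O_p(1).$$
By convexity of $\ln\Gamma$ we have $p\ln\Gamma_p\ge-\gamma_{\rm E}$. So by (3), the logarithm of the volume of one ball is at least
$$(1-\gamma_{\rm E}-\ln8)\frac np-o(n)\ge-1.657\,\frac np-o(n).$$
Together with (9), the logarithm of the density is at least
$$-(1.657+1.206+0.135)\frac np-o(n)=-2.998\,\frac np-o(n).$$

If $m\nmid n$, take the direct sum of such a lattice with fewer than $m$ copies of $d^{1/p}\mathbb Z$. This changes the estimate by $o(n)$, and Theorem 4 follows. ∎
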